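# Soliton resolution and speed selection for the nonlocal focusing modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the reverse space-time nonlocal focusing mKdV equation with real, exponentially localized data carrying both radiation and any number $N$ of eigenvalue pairs $(\kappa_j,\lambda_j)$. Under explicit spectral assumptions, we prove that every global solution resolves into $N$ solitons on the whole line. Their parameters are $\max(\kappa_j,\lambda_j/2)$ and $\max(\lambda_j,\kappa_j/2)$, which need not be the eigenvalues. When the ratio within a pair exceeds two, a saddle point replaces the smaller eigenvalue, and the soliton is slower than the reflectionless one and has a logarithmic delay. We also construct open sets of global solutions, with any $N$ in the first regime and with $N=1$ in the second.

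**Keywords:** Nonlocal mKdV equation; Inverse scattering transform; Soliton resolution; Global existence; Characteristic lines.

## 1. Introduction

The Ablowitz–Kaup–Newell–Segur (AKNS) spectral problem [1] can be written as
$$\psi_x=\Big(-\frac z2\sigma_3+Q\Big)\psi,\qquad Q=\begin{pmatrix}0&q\\-p&0\end{pmatrix},\tag{1.1}$$
where $\sigma_1,\sigma_3$ denote Pauli matrices and $z=-2ik$ in terms of the usual parameter $k$. Its third isospectral flow is
$$q_t+6qp\,q_x+q_{xxx}=0,\qquad p_t+6qp\,p_x+p_{xxx}=0.\tag{1.2}$$
The choice $p=q$ gives the local focusing mKdV equation. The reduction $p(x,t)=q(-x,-t)$ of Ablowitz and Musslimani [2] gives the real nonlocal equation studied here,
$$q_t+6q(x,t)q(-x,-t)q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x).\tag{1.3}$$
For all $\kappa,\lambda>0$ it has the soliton
$$q=e^{\kappa\lambda(\kappa-\lambda)t}\,\Theta_{\kappa,\lambda}\big(x-(\kappa^2-\kappa\lambda+\lambda^2)t\big),\qquad \Theta_{\kappa,\lambda}(y)=\frac{\kappa+\lambda}{e^{\kappa y}+e^{-\lambda y}}.\tag{1.4}$$

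Ji and Zhu [3] obtained solitons of (1.3) by the inverse scattering transform, and Ma [4] treated multicomponent versions. Zhang, Tian and Yang [5] derived the $N$-soliton formula from a reflectionless Riemann–Hilbert problem. They described its bounded and singular members for $N\le3$ through plots and characteristic lines. Their work leaves open whether these waves emerge from data with nonzero reflection coefficient.

For the local equation, the radiation was analysed by Deift and Zhou [6], and soliton resolution was proved by Chen and Liu [7]. There the emerging solitons are those of the discrete spectrum. For the nonlocal equation with decaying data, He, Fan and Xu [8] found long-time asymptotics for the opposite sign of the nonlinearity, and Liu and Fan [9] proved global existence for data small in $L^1$. Both papers exclude eigenvalues. Eigenvalues have been included for nonzero or step-like backgrounds [10–12] and for the nonlocal Schrödinger equation [13]. We know of no earlier soliton resolution theorem for (1.3) on the zero background.

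This paper has three main results.

1. Theorem 3.1 gives the soliton resolution for every $N$, uniformly in $x$, with exact characteristic lines and growth rates. The speed of the $j$-th soliton is the minimum of $K^2-KL+L^2$ over $K\ge\kappa_j$, $L\ge\lambda_j$.
2. Theorem 4.1 shows that cutting off the far tails of (1.4) gives a global solution. If $\kappa>2\lambda$, its speed is close to $3\kappa^2/4$ however distant the cut. So the characteristic lines of the reflectionless theory can be wrong for data arbitrarily close to a soliton.
3. Theorem 4.2 shows that global existence is an open condition in our class, and gives examples for every $N$.

Representing solutions by Fredholm determinants is classical [14]. Extracting logarithmically shifted solitons from such determinants goes back to Khruslov and Kotlyarov [15, 16], who considered non-decaying data. The competition between a pole and a saddle point, and the words *pushed* and *pulled*, come from the theory of invasion fronts [17, 18].

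Section 2 contains the spectral analysis. Section 3 proves the resolution theorem. Section 4 constructs global solutions and describes their dynamics, and Section 5 discusses what remains open.

## 2. The spectral analysis

Both equations in (1.2) have the same real transport coefficient, so the standard energy method [19] applies. Real Schwartz data have a unique maximal Schwartz solution, which continues as long as $q,p,q_x,p_x$ stay bounded. For the data $(q_0(x),q_0(-x))$, uniqueness gives $p(x,t)=q(-x,-t)$ on a symmetric interval $(-T^*,T^*)$. This is what we mean by the solution of (1.3).

Let $X_\gamma$ be the Fréchet space of real smooth functions with $e^{\gamma|x|}q_0^{(n)}\in L^1$ for all $n$. For $q_0\in X_\gamma$, let $\Psi_\pm\sim e^{-zx\sigma_3/2}$, $x\to\pm\infty$, be the Jost solutions at $t=0$. The reduction gives $\Psi_-(x)=\sigma_1\Psi_+(-x)\sigma_1$, so
$$\Psi_-=\Psi_+\begin{pmatrix}\tilde a(-z)&b(z)\\-b(z)&a(z)\end{pmatrix},\qquad a(z)\tilde a(-z)+b(z)^2=1.\tag{2.1}$$
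We use the following standard facts [1, 20].

- The functions $a,\tilde a$ are holomorphic in $\operatorname{Re}z>-\gamma$ and tend to $1$ at infinity in $\operatorname{Re}z\ge0$.
- The function $b$ is holomorphic in $|\operatorname{Re}z|<\gamma$ and rapidly decreasing in closed substrips.
- All three are real for real $z$ and depend continuously on $q_0\in X_\gamma$.
- On $i\mathbb R$, $b$ depends continuously on $q_0$ in the Schwartz topology. In their closed half-planes of analyticity, $a$, $\tilde a$ and the Jost columns depend continuously on $q_0\in L^1$.

Replacing $q_0(x)$ by $q_0(-x)$ exchanges $(q,a,b(z))$ with $(p,\tilde a,b(-z))$. Every statement therefore has a mirror image, whose objects usually carry a tilde. The reflection coefficients are $f(z)=b(z)/a(z)$ and $g(z)=b(-z)/\tilde a(z)$. Our assumptions are as follows.

**(H1)** The zeros of $a$ and $\tilde a$ in $\operatorname{Re}z\ge0$ are simple and real. They are $\gamma>\kappa_1>\dots>\kappa_N>0$ and $\gamma>\lambda_1>\dots>\lambda_N>0$, respectively, with $N\ge1$.

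**(H2)** $\sup_{i\mathbb R}|f|\cdot\sup_{i\mathbb R}|g|<1$.

**(H3)** For each $j$, $b(z)\ne0$ on $[\kappa_j,\lambda_j/2]$ and $b(-z)\ne0$ on $[\lambda_j,\kappa_j/2]$. Both intervals are empty if $1/2<\kappa_j/\lambda_j<2$.

In the notation of [5], the eigenvalues are $k_j=i\kappa_j/2$ and $\tilde k_j=-i\lambda_j/2$. By (2.1), the norming constants $\omega_j=b(\kappa_j)$ and $\tilde\omega_j=b(-\lambda_j)$ equal $\pm1$. The residue $c_j=\omega_j/a'(\kappa_j)$ of $f$ has sign $(-1)^{j-1}\omega_j$.

Put $E(z)=e^{-zx+z^3t}$ and
$$F(x,t)=F^r+\sum_jc_jE(\kappa_j),\qquad F^r=\frac1{2\pi i}\int_{i\mathbb R}fE\,dz.\tag{2.2}$$
Define $G$ in the same way from $g$ and the $\lambda_j$. On $L^2(0,\infty)$, with the bilinear pairing $\langle\cdot,\cdot\rangle$, let $\mathsf F$ have kernel $F(x+y+y',t)$. Put $F_{[x]}(y)=F(x+y,t)$ and $e_z(y)=e^{-zy}$, and use the same notation for $G$, $F^r$ and $G^r$. The determinant
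$$\tau(x,t)=\det(1+\mathsf F\mathsf G)$$
is defined for all real $x,t$. It is continuous in $(x,t,q_0)$ and tends to $1$ as $x\to+\infty$, locally uniformly in $(t,q_0)$.

For $|t|<T^*$, the Marchenko equations of [1] read, in our normalization,
$$U+\mathsf FV=F_{[x]},\quad V=\mathsf GU,\quad U(x,0)=q,\quad V(x,0)=\int_x^\infty qp.\tag{2.3}$$
Here $U(x,y)$ and $V(x,y)$ are the transformation kernels of the right Jost solution at time $t$. In particular, $e^{zx/2}(\Psi_+)_{11}=1-\langle V,e_z\rangle$. Iterating the Volterra equation for this entry gives
$$\|V(x,\cdot)\|_{L^1}\le\exp\big(\|q\|_{L^1(x,\infty)}\|p\|_{L^1(x,\infty)}\big)-1.\tag{2.4}$$

**Proposition 2.1.** *Assume (H1). For $|t|<T^*$ we have $\tau>0$ and*
$$q=F-\langle F_{[x]},\mathsf G(1+\mathsf F\mathsf G)^{-1}F_{[x]}\rangle,\tag{2.5}$$
*with the mirror formula for $p$. If $\tau\ne0$ on some half-plane $\{x\ge vt,\ t\in\mathbb R\}$, then $T^*=\infty$.*

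*Proof.* Where $\tau\neq0$, (2.3) gives $U=(1+\mathsf F\mathsf G)^{-1}F_{[x]}$, hence (2.5). Since $\partial_x(\mathsf F\mathsf G)=-F_{[x]}\otimes G_{[x]}$, we also have
$$\tau_x/\tau=-\langle G_{[x]},U\rangle=-\int_x^\infty qp.$$
Integrating from $+\infty$ gives $\tau=\exp\int_x^\infty(y-x)qp\,dy$ up to the last zero of $\tau$. So there is no zero.

Now let $\tau\ne0$ on the half-plane and suppose $T^*<\infty$. On $\{x\ge vt,\ |t|\le T^*\}$ the inverse in (2.5) is continuous and tends to $1$ as $x\to\infty$, so it is bounded. Formula (2.5) and its derivative bound $q,p,q_x,p_x$ there. The identity $p(x,t)=q(-x,-t)$ bounds them for $x\le vt$. This contradicts the continuation criterion. ∎

Fix $\varepsilon>0$ with $3\varepsilon^2<\min(\kappa_N,\lambda_N)^2$.

**Proposition 2.2.** *Assume (H1) and (H2). There is $t_1$, locally uniform in $q_0$, such that $\tau\ne0$ for $x\ge3\varepsilon^2t$, $t\le-t_1$. If $T^*=\infty$, then $q,p\to0$ uniformly in $x\le3\varepsilon^2t$ as $t\to+\infty$.*

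*Proof.* For $x\ge3\varepsilon^2t$ and $t\to-\infty$, all $E(\kappa_j)$ and $E(\lambda_j)$ are exponentially small. Put $z=ik$, $\vartheta=kx+k^3t$ and $\hat\varphi(k)=\langle\varphi,e_{ik}\rangle$. Let $\Pi$ be the orthogonal projection of $L^2(dk)$ onto these transforms, and let $J$ be the reflection $k\mapsto-k$. Then
$$\widehat{\mathsf F^r\varphi}=\Pi J(fe^{-i\vartheta}\hat\varphi),$$
so $\|\mathsf F^r\|\le\sup|f|$. By (H2), $\|\mathsf F\mathsf G\|\le c<1$ for $t\le-t_1$, which proves the first claim.

By the reduction, the second claim follows if $q,p\to0$ along every sequence with $x\ge3\varepsilon^2t$ and $t\to-\infty$. The Neumann series of (2.5) converges uniformly, so we may treat each term separately and drop the eigenvalues. Since $\vartheta$ is odd, the terms are
$$\frac{(-1)^n}{2\pi}\int fe^{-i\vartheta}\,(\Pi Jg\,\Pi_\vartheta Jf)^n1\;dk,\qquad \Pi_\vartheta=e^{-i\vartheta}\Pi e^{i\vartheta},\quad n\ge0,$$
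where $f$ and $g$ act by multiplication.

Put $M=|x|+|t|$. Along a subsequence, $\vartheta'/M$ tends to a nonzero polynomial. Let $\phi\in C_c^\infty$ be supported in an interval free of its zeros. One integration by parts shows that $\int e^{i(\vartheta+ky)}\phi\,dk=O(1/(M+|y|))$ when $y$ has the sign of $\vartheta'$. So $\Pi_\vartheta\phi$ tends to $0$ or to $\phi$ in $L^2$.

Such $\phi$ span a dense subspace of $L^1$ and of $L^2$. Hence $\Pi_\vartheta$ converges strongly, and $e^{-i\vartheta}\to0$ weak-$*$ in $L^\infty$. Each term integrates $e^{-i\vartheta}$ against an $L^1$-convergent sequence, so it tends to zero. ∎

## 3. Determinant expansion and $N$-soliton resolution for the nonlocal mKdV equation

Define
$$K_j=\max(\kappa_j,\lambda_j/2),\qquad L_j=\max(\lambda_j,\kappa_j/2),$$
$$v_j=K_j^2-K_jL_j+L_j^2,\qquad \eta_j=\sqrt{v_j/3},\qquad \Gamma_j=K_jL_j(K_j-L_j).$$
Since $3(K_j^2-\eta_j^2)=(2K_j-L_j)(K_j+L_j)$, we have
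$$K_j=\max(\kappa_j,\eta_j),\qquad L_j=\max(\lambda_j,\eta_j).\tag{3.1}$$
Put
$$\beta_j=\tfrac12\#\{i\le j:\kappa_i<\eta_j\}+\tfrac12\#\{i<j:\kappa_i\le\eta_j\},$$
and define $\tilde\beta_j$ with $\lambda_i$ in place of $\kappa_i$.

We call the $j$-th pair *pushed* if $1/2<\kappa_j/\lambda_j<2$. Then $(K_j,L_j)=(\kappa_j,\lambda_j)$ and $\beta_j=\tilde\beta_j=0$. We call it *pulled* if the ratio lies outside $[1/2,2]$. The theorem also covers the two borderline ratios.

**Theorem 3.1.** *Let $q_0\in X_\gamma$ satisfy (H1)–(H3), and let $T^*=\infty$. Then $\omega_j=\tilde\omega_j$ for all $j$, and $v_1>\dots>v_N$. There are real constants $\xi_j$ and $B_j\neq0$, given in (3.12), such that with*
$$x_j(t)=v_jt-\frac{\beta_j+\tilde\beta_j}{K_j+L_j}\log t+\xi_j,\qquad A_j(t)=B_j\,t^{\frac{K_j\tilde\beta_j-L_j\beta_j}{K_j+L_j}}e^{\Gamma_jt},$$
*the following hold as $t\to+\infty$.*

*(a) We have $q(x_j(t)+y,t)/A_j(t)\to\Theta_{K_j,L_j}(y)$ locally uniformly in $y$, and*
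$$\sup_{x\in\mathbb R}\Big|q-\sum_jA_j(t)\,\Theta_{K_j,L_j}(x-x_j(t))\Big|=o\Big(1+\sum_j|A_j(t)|\Big).$$
*The same holds for $p(x,t)=q(-x,-t)$ with $A_j^{-1}$ and $\Theta_{L_j,K_j}$.*

*(b) Uniformly in $x\in\mathbb R$,*
$$q(x,t)q(-x,-t)=\sum_j\frac{(K_j+L_j)^2}{4}\operatorname{sech}^2\frac{(K_j+L_j)(x-x_j(t))}2+o(1).$$

*(c) Let $\eta>0$ differ from all $\kappa_j,\lambda_j,\eta_j$, and let $s(\eta)$ be the number of intervals $(\kappa_j,K_j)$, $(\lambda_j,L_j)$ containing $\eta$. Along the ray $x=3\eta^2t$,*
$$t\,q(x,t)q(-x,-t)\to-\frac{s(\eta)}{6\eta}.$$

### 3.1. The expansion

Fix $\gamma_0$ with $\max(\kappa_1,\lambda_1)<\gamma_0<\gamma$, and let $t>0$. On the line $\operatorname{Re}z=\gamma_0$ put $d\mu=fE\,dz/2\pi i$ and $d\nu=gE\,dz/2\pi i$. The residue theorem turns (2.2) into $\mathsf F=\int e_z\otimes e_z\,d\mu$, and similarly $\mathsf G=\int e_w\otimes e_w\,d\nu$. With $\Delta$ the Vandermonde determinant, define
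$$T_{m,n}=\frac1{m!\,n!}\int\frac{\Delta(z)^2\Delta(w)^2}{\prod_{i\le m,\,l\le n}(z_i+w_l)^2}\,d\mu^{\otimes m}(z)\,d\nu^{\otimes n}(w),\qquad T_{0,0}=1.$$
We claim that
$$\tau=\sum_{m\ge0}T_{m,m},\qquad q\tau=\sum_{m\ge0}T_{m+1,m},\qquad p\tau=\sum_{m\ge0}T_{m,m+1},\tag{3.2}$$
the last two for $t<T^*$.

For $|m-n|\le1$ the integrand is the square of a Cauchy determinant, bordered by ones if $m\neq n$. Hadamard's inequality bounds it by $C^{m+1}(m+1)^{m+1}$ when all real parts are at least $\varepsilon/2$. So the series converge.

The first identity is the Fredholm series combined with the Cauchy–Binet formula, because $\langle e_z,e_w\rangle=1/(z+w)$. For the second, add to $\nu$ an atom of mass $R^2$ at $w=R$. The determinant increases by $\tau R^2\langle e_R,(1+\mathsf F\mathsf G)^{-1}\mathsf Fe_R\rangle$, which tends to $\tau q$ as $R\to\infty$ by (2.5). The increase of $T_{m,m}$ tends to $T_{m,m-1}$, and Hadamard's inequality justifies the limit in the sum. The third identity is the mirror image.

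For $x>0$ the function $E$ has a saddle point at $\eta=\sqrt{x/3t}$, and
$$E(z)=E(\eta)\,e^{t(z-\eta)^2(z+2\eta)},\qquad E(\eta)=e^{-2\eta^3t}.\tag{3.3}$$
If $\eta\ge\gamma_0$, then $\mu$ and $\nu$ have total variation $O(e^{-2\gamma_0^3t})$. In that region $\tau-1$, $q$ and $p$ are exponentially small. It remains to study $\varepsilon\le\eta\le\gamma_0$. We argue along sequences, which gives uniformity even when the saddle crosses a pole.

### 3.2. Poles and saddle points

Put $\kappa_i=\lambda_i=0$ for $i>N$.

**Lemma 3.2.** *Assume (H1). Consider a sequence of points $(x,t)$ with $t\to+\infty$ and $\eta\to\eta_*\in[\varepsilon,\gamma_0]$. Put $\kappa_i^*=\max(\kappa_i,\eta_*)$ and $\lambda_i^*=\max(\lambda_i,\eta_*)$. Along a subsequence there are positive quantities $\rho_i$ and real constants $\alpha_m$, together with their mirror images, such that*
$$\rho_{i+1}/\rho_i\to0,\qquad \log\rho_i=\log E(\max(\kappa_i,\eta))+O(\log t),\tag{3.4}$$
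$$\operatorname{sgn}\alpha_m=(-1)^{m(m-1)/2}\prod_{i\le m}\operatorname{sgn}b(\kappa_i^*),\tag{3.5}$$
$$T_{m,n}=\frac{\alpha_m\tilde\alpha_n+o(1)}{\prod_{i\le m,\,l\le n}(\kappa_i^*+\lambda_l^*)^2}\,\rho_1\cdots\rho_m\,\tilde\rho_1\cdots\tilde\rho_n.\tag{3.6}$$
*For every $A$ there is $M$ such that the terms of (3.2) with $m\ge M$ sum to $O(e^{-At})$.*

*The lemma remains true if the datum varies along the sequence and converges in $X_\gamma$ to one satisfying (H1). Then $b,\kappa_i^*,\lambda_i^*$ in (3.5) and (3.6) refer to the limit.*

*Proof.* **Step 1: the contour.** Put $\delta=(6\eta t)^{-1/2}$. Pass to a subsequence on which each $\zeta_i=(\kappa_i-\eta)/\delta$, $i\le N$, converges in $[-\infty,\infty]$. Let $r$ be the number of limits equal to $+\infty$. At most one limit is finite, so there are two cases.

- (I) No limit is finite. Put $d=\min_{i\le N}|\kappa_i-\eta|$, and move the contour of $\mu$ to $\operatorname{Re}z=\eta$.
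- (II) $\zeta_{r+1}\to\zeta\in\mathbb R$. Put $d=\delta$, and move the contour to $\operatorname{Re}z=\kappa_{r+1}+\delta$.

In both cases $\delta\le d\le C$ eventually, and $\mu$ acquires atoms of mass $c_iE(\kappa_i)$ at $\kappa_1,\dots,\kappa_r$. On the new line write $z=\eta+\delta u$, so that $\operatorname{Re}u$ is bounded. By (3.3),
$$E(z)/E(\eta)=e^{u^2/2+t\delta^3u^3}.$$
This tends to $e^{u^2/2}$ and is $O(e^{-|u|^2/4})$.

The function $d\cdot f(z)$ is bounded on the line. In case (I) it tends to a real constant $\varphi$. In case (II) it tends to $\varphi/(u-\zeta)$ with $\varphi=c_{r+1}$. Since $a$ is positive beyond $\kappa_1$ and changes sign at each zero, in both cases
$$\operatorname{sgn}\varphi=(-1)^r\operatorname{sgn}b(\eta_*).$$
Treat $\nu$ in the same way.

**Step 2: the dominant term.** No atom can be used twice, because of the factor $\Delta^2$. Suppose the atoms $I\subset\{1,\dots,r\}$ are used and $s=m-|I|$ variables lie on the line. For $i\le r$ we have $|\kappa_i-z|\le(\kappa_i-\eta)(1+|u|)$ and $(\kappa_i-z)/(\kappa_i-\eta)\to1$. By dominated convergence, this choice contributes a convergent factor times
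$$W_I=\Big(\frac{E(\eta)}d\Big)^s\delta^{s^2}\prod_{i\in I}E(\kappa_i)(\kappa_i-\eta)^{2s}.$$
The cross factor $\prod(z_i+w_l)^{-2}$ is bounded and converges pointwise.

Replacing an element of $I$ by a smaller unused index multiplies $W_I$ by at least $e^{ct}$. If $I=\{1,\dots,l-1\}$ with $l\le r$ and $s\ge1$, then adding $l$ to $I$ multiplies $W_I$ by
$$\frac{E(\kappa_l)}{E(\eta)}\cdot\frac{d\,(\kappa_l-\eta)^{2s-2}}{\delta^{2s-1}\prod_{i<l}(\kappa_i-\eta)^2}\ge c\,e^{\zeta_l^2/2}\to\infty.$$
Hence $I=\{1,\dots,\min(m,r)\}$ dominates. Its weight is $\rho_1\cdots\rho_m$, where
$$\rho_i=E(\kappa_i)\quad(i\le r),\qquad \rho_{r+s}=E(\eta)\,\frac{\delta^{2s-1}}d\prod_{i\le r}(\kappa_i-\eta)^2\quad(s\ge1).\tag{3.7}$$
This proves (3.6). The ratio $\rho_{i+1}/\rho_i$ is exponentially small for $i<r$, is $O(e^{-\zeta_r^2/2})$ for $i=r$, and equals $\delta^2$ for $i>r$. Together with (3.7), this gives (3.4).

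**Step 3: the constants.** For $m\le r$ we get $\alpha_m=c_1\cdots c_m\Delta(\kappa_1,\dots,\kappa_m)^2$. Put $d\mathfrak g=e^{u^2/2}du/2\pi i$ on a vertical line. In case (I), $\alpha_{r+s}=\alpha_r\varphi^sD_s$, where the Gaussian integral is
$$D_s=\frac1{s!}\int\Delta(u)^2\,d\mathfrak g^{\otimes s}=(-1)^{s(s-1)/2}(2\pi)^{-s/2}\prod_{k<s}k!.\tag{3.8}$$
In case (II), $D_s$ is replaced by the same integral $D_s(\zeta)$ for the measure $d\mathfrak g/(u-\zeta)$, with the contour to the right of $\zeta$.

The integral $D_s(\zeta)$ is a Hankel determinant. Let $H_k=e^{-u^2/2}\partial_u^ke^{u^2/2}$ be the monic orthogonal polynomials of $\mathfrak g$. Use the basis $1,(u-\zeta)H_0,\dots,(u-\zeta)H_{s-2}$ for the rows and $H_0,\dots,H_{s-1}$ for the columns. Only the first entry of the last column is nonzero, so
$$D_s(\zeta)=(-1)^{s-1}D_{s-1}\int\frac{H_{s-1}\,d\mathfrak g}{u-\zeta}=\frac{(-1)^{s-1}D_{s-1}}{\sqrt{2\pi}}\int_0^\infty y^{s-1}e^{\zeta y-y^2/2}\,dy.$$
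The last equality follows by integrating by parts and using $(s-1)!\,(u-\zeta)^{-s}=\int_0^\infty y^{s-1}e^{-(u-\zeta)y}dy$. Thus $D_s(\zeta)$ is nonzero and has the sign of $D_s$. The signs of $c_i$ and $\varphi$ now give (3.5).

**Step 4: the tail.** At most $2N$ variables lie at atoms, each of mass at most $e^{Ct}$. The lines have total variation $O(e^{-2\varepsilon^3t})$. Hadamard's inequality gives
$$|T_{m,n}|\le C^{m+1}e^{C't-4\varepsilon^3mt}\qquad(|m-n|\le1),$$
which proves the tail estimate.

The argument used only uniform bounds and the local convergence of $f(z)\prod_{i\le N}(z-\kappa_i)$ and its mirror image. It therefore applies to convergent data as well. ∎

### 3.3. The sign of the determinant

Put $v=x/t=3\eta^2$, $\Lambda_i=\rho_i\tilde\rho_i$, $P_m=\Lambda_1\cdots\Lambda_m$ and $P_0=1$. Define $h_i(v)$ by $E(\max(\kappa_i,\eta))=e^{th_i(v)}$. Because $\eta$ is a critical point of $z^3-vz$, equation (3.1) gives, for $j\le N$,
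$$h_i'(v)=-\max(\kappa_i,\eta),\qquad h_j(v_j)=\Gamma_j,\qquad \tilde h_j(v_j)=-\Gamma_j.\tag{3.9}$$
By (3.4), $\log\Lambda_i=t(h_i+\tilde h_i)+O(\log t)$. The function $h_j+\tilde h_j$ decreases strictly and vanishes at $v_j$. For $i>N$ we have $h_i+\tilde h_i=-4\eta^3<0$.

At $v=v_j$, the larger of $\kappa_j,\lambda_j$ exceeds $\eta_j$, so $h_{j+1}+\tilde h_{j+1}<0$ there. Also $v_N\ge K_NL_N$. Hence
$$3\gamma_0^2>v_1>\dots>v_N>3\varepsilon^2.$$

If $\eta_*\le\eta_i$, then $\kappa_i^*\in[\kappa_i,K_i]$, so $b(\kappa_i^*)$ has the sign $\omega_i$ by (H3). Therefore, for $m,n\le j$ and $\eta_*\le\eta_j$, the leading coefficient in (3.6) is nonzero. In particular,
$$|T_{j,j}|\asymp P_j,\qquad \operatorname{sgn}T_{j,j}=\prod_{i\le j}\omega_i\tilde\omega_i\qquad\text{if }\eta_*\le\eta_j.\tag{3.10}$$

**Proposition 3.3.** *Assume (H1) and (H3). If $\omega_j=\tilde\omega_j$ for all $j$, then $\tau>0$ for $x\ge3\varepsilon^2t$, $t\ge t_1$, where $t_1$ is locally uniform in $q_0$. Otherwise $T^*<\infty$.*

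*Proof.* Suppose the signs agree. Take any sequence as in Lemma 3.2, with data converging to $q_0$. We may assume that each $\Lambda_i$ converges in $[0,\infty]$. If all the limits vanish, then $\tau\to1$.

Otherwise let $j$ be the largest index with a nonzero limit. Then $j\le N$ and $\eta_*\le\eta_j$. Since $\Lambda_{i+1}/\Lambda_i\to0$,
$$\tau=T_{j-1,j-1}+T_{j,j}+o(P_j).$$
This is eventually positive by (3.10), and the first claim follows.

If the signs disagree, let $j$ be the first index where they do. On a ray with $v$ slightly below $v_j$ we have $\tau\sim T_{j,j}<0$. Proposition 2.1 then gives $T^*<\infty$. ∎

### 3.4. Proof of Theorem 3.1

The signs agree by Proposition 3.3. Proposition 2.2 and Section 3.1 handle $x\le3\varepsilon^2t$ and $x\ge3\gamma_0^2t$. In the remaining region it suffices to prove the estimates along a subsequence of any given sequence. All the scales below are at least $e^{-Ct}$, so the tails of (3.2) are negligible.

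**Step 1: the characteristic lines.** Suppose $x-v_jt=O(\log t)$. Then $\eta-\eta_j=O(t^{-1}\log t)$, so $r=\#\{i:\kappa_i>\eta_j\}$. We are in case (II), with $\zeta=0$, if $a(\eta_j)=0$, and in case (I) otherwise. In particular, the constants $\alpha_m$ do not depend on the sequence.

By (3.3), $E(\eta)/E(\eta_j)\to1$. So (3.7) shows that $\rho_j$ is asymptotic to a positive constant times $t^{-\beta_j}E(K_j)$. Formula (3.6) now gives
$$\frac{T_{j,j-1}}{T_{j-1,j-1}}\sim C_jt^{-\beta_j}E(K_j),\qquad \frac{T_{j-1,j}}{T_{j-1,j-1}}\sim\tilde C_jt^{-\tilde\beta_j}E(L_j),\qquad \frac{T_{j,j}T_{j-1,j-1}}{T_{j,j-1}T_{j-1,j}}\to\frac1{(K_j+L_j)^2}.\tag{3.11}$$
The constants $C_j$ and $\tilde C_j$ are explicit from Step 3 of the lemma, and both have the sign $(-1)^{j-1}\omega_j$. For example, $C_1=c_1$ if $\lambda_1<2\kappa_1$, and $C_1=f(\eta_1)/\sqrt{12\pi\eta_1}$ if $\lambda_1>2\kappa_1$. Define
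$$\xi_j=\frac1{K_j+L_j}\log\frac{C_j\tilde C_j}{(K_j+L_j)^2},\qquad B_j=\frac{C_je^{-K_j\xi_j}}{K_j+L_j},\tag{3.12}$$
and put $y_j=x-x_j(t)$. The first two right-hand sides in (3.11) are then exactly
$$(K_j+L_j)A_je^{-K_jy_j}\qquad\text{and}\qquad(K_j+L_j)A_j^{-1}e^{-L_jy_j}.\tag{3.13}$$

We deduce that along any sequence
$$y_j\to\pm\infty\quad\Longrightarrow\quad\log(\rho_j/|A_j|)\to\mp\infty\quad\text{and}\quad\log(\tilde\rho_j|A_j|)\to\mp\infty.\tag{3.14}$$
If $x-v_jt=O(\log t)$, this follows from (3.13). If $|x-v_jt|/\log t\to\infty$, it follows from (3.4) and (3.9).

The curves $x_j(t)$ separate. After passing to a subsequence, we are therefore in Step 2 or Step 3 below.

**Step 2: near a soliton.** Suppose $y_j\to y\in\mathbb R$. Then $\Lambda_j\asymp1$, so $\tau\sim T_{j-1,j-1}+T_{j,j}$. We have
$$T_{m+1,m}=O(P_m\rho_{m+1})=O(P_{m+1}/\tilde\rho_{m+1}).\tag{3.15}$$
Use the first bound for $m\ge j$ and the second for $m<j-1$. By (3.4), all these terms are $o(P_{j-1}\rho_j)$. Hence $q\tau\sim T_{j,j-1}$, and (3.11) and (3.13) give
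$$\frac q{A_j}\to\frac{(K_j+L_j)e^{-K_jy}}{1+e^{-(K_j+L_j)y}}=\Theta_{K_j,L_j}(y).$$
Likewise $A_jp\to\Theta_{L_j,K_j}(y)$. The product of these two profiles is the $\operatorname{sech}^2$ term in (b). The profiles of the other solitons tend to zero. This proves (a) and (b) along the sequence.

**Step 3: away from the solitons.** Suppose that for some $0\le j\le N$ we have $y_i\to-\infty$ for $i\le j$ and $y_i\to+\infty$ for $j<i\le N$. By (3.14), $\Lambda_i\to\infty$ for $i\le j$ and $\Lambda_i\to0$ for $i>j$. So $\tau\sim T_{j,j}\asymp P_j$, and (3.15) gives
$$|q|\le C(\rho_{j+1}+\tilde\rho_j^{-1}),\qquad |p|\le C(\tilde\rho_{j+1}+\rho_j^{-1}),$$
where the second terms are absent if $j=0$. By (3.14) and $\rho_{N+1}\to0$, we get $q=o(1+\sum|A_i|)$, and the mirror estimate for $p$. Moreover,
$$|qp|\le C\Big(\Lambda_{j+1}+\frac{\rho_{j+1}}{\rho_j}+\frac{\tilde\rho_{j+1}}{\tilde\rho_j}+\frac1{\Lambda_j}\Big)\to0.\tag{3.16}$$
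This completes (a) and (b).

**Step 4: along a ray.** Fix $\eta$ as in (c), and take $\varepsilon<\eta$. We may assume $\eta<\gamma_0$. We are in Step 3 and in case (I), with $j=\#\{i:\eta_i>\eta\}$. If $j\le\min(r,\tilde r)$, then $s(\eta)=0$ and every term in (3.16) is exponentially small.

Otherwise, by symmetry, $j=r+s$ with $s\ge1$. Then $\lambda_j>\eta$, because $h_j+\tilde h_j>0$, and so $s=s(\eta)$ by (3.1). Since $\rho_{j+1}=\delta^2\rho_j$, we have $\rho_{j+1}\tilde\rho_j\to\infty$ and $\rho_j\tilde\rho_{j+1}\to0$. Also $b(\eta)\ne0$ by (H3). Hence $q\tau\sim T_{j+1,j}$ and $p\tau\sim T_{j-1,j}$. The cross factors in (3.6) cancel because $\kappa_j^*=\kappa_{j+1}^*$, and (3.8) gives
$$qp\sim\delta^2\,\frac{D_{s+1}D_{s-1}}{D_s^2}=-\frac s{6\eta t}.$$
This proves (c). ∎

## 4. Dynamics of global solutions of the nonlocal mKdV equation

Theorem 3.1 assumes global existence. We now prove global existence for data of both kinds. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

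### 4.1. Fundamental soliton solutions

**Theorem 4.1.** *Let $\kappa,\lambda>0$ and $q_0^R(x)=\chi(|x|-R)\,\Theta_{\kappa,\lambda}(x)$. For all large $R$, this datum satisfies (H1)–(H3) with $N=1$ and has $T^*=\infty$. Its eigenvalues $(\kappa_R,\lambda_R)$ tend to $(\kappa,\lambda)$.*

*In particular, if $\kappa>2\lambda$, the emerging soliton has profile $\Theta_{\kappa_R,\kappa_R/2}$ and*
$$x_1(t)=\frac34\kappa_R^2\,t-\frac{\log t}{3\kappa_R}+\xi_1,\qquad A_1(t)=B_1t^{1/3}e^{\kappa_R^3t/4}.$$

*Proof.* The scattering data of $\Theta_{\kappa,\lambda}$ are [3, 5]
$$a=\frac{z-\kappa}{z+\lambda},\qquad\tilde a=\frac{z-\lambda}{z+\kappa},\qquad b|_{i\mathbb R}=0,\qquad\omega=\tilde\omega=1.$$
The data $q_0^R$ converge to it in the Schwartz topology. Rouché's theorem and reality give (H1) for any $\gamma>\max(\kappa,\lambda)$, together with the convergence of the eigenvalues. The residues $c_R,\tilde c_R$ tend to $\kappa+\lambda$. The sum $\delta_R$ of the $L^1$ and $L^\infty$ norms of $f$ and $g$ on $i\mathbb R$ tends to zero, which gives (H2).

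If $\kappa=\lambda$, the datum is even. Then (H3) is empty and $q$ is the global solution of the local equation. By mirror symmetry we may now assume $\kappa<\lambda$. The constants below are independent of $R$.

**Step 1: positivity of $F$ at $t=0$.** Choose $X>0$ such that $q_0^R$ is nonincreasing on $[X,\infty)$ and the right side of (2.4) is at most $1/3$ there. At $y=0$, (2.3) reads
$$F(x,0)=q_0^R(x)+\int_0^\infty V(x,y)F(x+y,0)\,dy.$$
For $x\ge X$ this gives first $\sup_{[x,\infty)}|F(\cdot,0)|\le\frac32q_0^R(x)$, and then $|F(x,0)-q_0^R(x)|\le\frac12q_0^R(x)$. For $x\le X$, (2.2) gives $F(x,0)=c_Re^{-\kappa_Rx}+O(\delta_R)$. Hence $F(\cdot,0)\asymp\phi$ on $\mathbb R$, where
$$\phi(x)=e^{-\kappa_Rx}\quad(x\le0),\qquad \phi(x)=e^{-\kappa x}\chi(x-R)\quad(x\ge0).$$
The function $e^{\kappa x/2}\phi$ is nonincreasing. For real $z>\kappa_R$, Laplace inversion gives $f(z)=\int F(x,0)e^{zx}dx>0$. This proves (H3).

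**Step 2: positivity of $F$ for large $t$.** For $t>0$ we have $F(\cdot,t)=\mathrm{Ai}_t*F(\cdot,0)$, where $\mathrm{Ai}_t(u)=(3t)^{-1/3}\mathrm{Ai}((3t)^{-1/3}u)$. This kernel is $O(t^{-1/3})$. It is positive on $[0,\infty)$, where its integral is $1/3$.

The part $u\ge0$ of the convolution is therefore comparable to
$$\Phi(x)=\int_0^\infty\mathrm{Ai}_t(u)\phi(x-u)\,du\ge\tfrac13\phi(x).$$
The part $u<0$ is at most $Ct^{-1/3}\int_x^\infty\phi\le Ct^{-1/3}\phi(x)$ in modulus. So there is $t_0$, independent of $R$, such that $F(\cdot,t)\asymp\Phi$ on $\mathbb R$ for $t\ge t_0$. The function $e^{\kappa x/2}\Phi$ is also nonincreasing.

**Step 3: the determinant.** Consider the half-plane $x\ge\kappa_R^2t$. There $E(\kappa_R)\le1$, so $\|\mathsf F\|$ and $\|F_{[x]}\|_\infty$ are bounded. Put $\mathbf e=e_{\lambda_R}$ and $H=\mathsf F\mathbf e$. We have $\mathsf G=\mathsf G^r+\tilde c_RE(\lambda_R)\,\mathbf e\otimes\mathbf e$ and $\|\mathsf G^r\|\le\delta_R$. Hence
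$$\tau=\det(1+\mathsf F\mathsf G^r)\,\big(1+\tilde c_RE(\lambda_R)W\big),$$
where the first factor is nonzero and
$$W=\langle\mathbf e,H\rangle-\langle H,\mathsf G^r(1+\mathsf F\mathsf G^r)^{-1}H\rangle\ge\langle\mathbf e,H\rangle-2\delta_R\|H\|_2^2.$$

If $t\le t_0$, then $E(\lambda_R)\le e^{\lambda_R(\lambda_R^2-\kappa_R^2)t}\le C$. Also $W\ge-C\delta_R$, because $c_R>0$. So $\tau\ne0$ for large $R$.

If $t\ge t_0$, Step 2 shows that $H$ is comparable to a nonnegative function $H^*$ with $e^{\kappa y/2}H^*$ nonincreasing. Therefore
$$\|H\|_2^2\le\|H\|_\infty\|H\|_1\le C\int_0^1H\le C\langle\mathbf e,H\rangle.$$
Thus $W\ge0$ for large $R$, and again $\tau\ne0$.

Proposition 2.1 gives $T^*=\infty$. The final assertion is Theorem 3.1 with $\beta_1=0$ and $\tilde\beta_1=1/2$. ∎

Let $\kappa>2\lambda$ and $R\to\infty$. The data tend to the soliton (1.4) in the Schwartz topology. Yet the limiting speed is smaller than that of (1.4) by $(\kappa/2-\lambda)^2$, and the limiting growth rate is larger by $\kappa(\kappa/2-\lambda)^2$. For $1/2\le\kappa/\lambda\le2$, both quantities converge to those of (1.4). The ratio two is therefore the exact threshold.

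### 4.2. Multi-soliton solutions

**Theorem 4.2.** *The set of $q_0\in X_\gamma$ satisfying (H1)–(H3) with $T^*=\infty$ is open. It contains every even datum satisfying (H1) and (H2). For each $N$ and $\gamma>2N-1$, it contains data with exactly $N$ pairs, all pushed.*

*Proof.* Let $q_0$ belong to the set, and let $q_0^{(n)}\to q_0$. By continuity, Rouché's theorem and reality, (H1)–(H3) hold for large $n$.

Suppose infinitely many of these data have a finite lifespan. By Proposition 2.1, their determinants vanish at points with $x_n\ge3\varepsilon^2t_n$. Propositions 2.2 and 3.3 show that $t_n$ is bounded. Then $x_n$ is bounded too, since $\tau\to1$ as $x\to+\infty$ locally uniformly. A limit point is a zero of the determinant of $q_0$, which contradicts Proposition 2.1. So the set is open.

For even data, $a=\tilde a$ and (H3) is empty. Moreover $q=p$ is the global solution of the local equation [19].

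Finally, $N\operatorname{sech}x$ is reflectionless, with simple eigenvalues $z=1,3,\dots,2N-1$ [21]. Hence $\chi(|x|-R)\,N\operatorname{sech}x$ satisfies (H1) and (H2) for large $R$. ∎

Together, Theorems 4.1 and 4.2 show that pulled solitons occur for a nonempty open set of data. Theorem 3.1(a) also decides which global solutions are bounded.

**Corollary 4.3.** *Under the assumptions of Theorem 3.1, put $\Gamma=\max_j\Gamma_j$. As $t\to+\infty$:*

- *if $\Gamma\ge0$, then $t^{-1}\log\|q(\cdot,t)\|_\infty\to\Gamma$;*
- *if $\Gamma<0$, then $\|q(\cdot,t)\|_\infty\to0$.*

*The solution is bounded on $\mathbb R^2$ if and only if $\kappa_j=\lambda_j$ for all $j$.*

*Proof.* We have $\Gamma_j=0$ exactly when $\kappa_j=\lambda_j$, and then $A_j$ is constant. Otherwise one of $A_j$ and $A_j^{-1}$ grows exponentially and the other decays. Apply Theorem 3.1(a) to $q$ and to $p$. ∎

## 5. Conclusions and discussions

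The $N$-soliton formula of [5] describes reflectionless solutions. We have determined the long-time behaviour of global solutions with both eigenvalues and radiation, for every $N$, in the class (H1)–(H3). The eigenvalues pair off in decreasing order, and within each pair the smaller one is replaced by half the larger whenever that increases it. The condition $\omega_1=\tilde\omega_1$, which separates regular from singular one-solitons in [5], becomes a necessary condition for global existence in every pair.

A pulled soliton carries more of the conserved quantity $\int qp\,dx$ than its eigenvalues provide, namely $K_j+L_j$ instead of $\kappa_j+\lambda_j$. The negative shelf in Theorem 3.1(c) matches this excess, since $dx=6\eta t\,d\eta$ and
$$\int s(\eta)\,d\eta=\sum_j(K_j+L_j-\kappa_j-\lambda_j).$$

Several questions remain open. We have not treated nonreal or multiple zeros of $a$ and $\tilde a$, and we give no rates for the error terms. Assumption (H2) is used only in Proposition 2.2, so the asymptotics for $x\ge3\varepsilon^2t$ hold without it. Matching signs exclude zeros of $\tau$ at large times in that region, but we do not claim that they exclude earlier blow-up. Finally, Theorem 3.1 allows several pulled solitons at once, whereas our global examples contain at most one.
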